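\documentclass[12pt]{extarticle}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gtwo}{\operatorname{G}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lk}{\mathbin{\text{---}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\chr}{char}

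\title{\bf Similar Triangles and the\\ Tropical Geometry of $\mathbf{G_2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Joswig, Kuehn, Sturmfels and Vall\'ee determined the tropical Grassmannian and the
tropical flag variety of $\Gtwo$ by computer. We prove their two theorems by hand.
Up to the torus action, a general point of the Grassmannian is a pair of similar
triangles on the affine line. We find the trees that arise from such pairs.
The cells, their orbits and the homology are then read off from one small table.
\end{abstract}

\section{Introduction}

The exceptional group $\Gtwo$ preserves an alternating trilinear form on $\KK^7$,
where $\KK$ is a field. The lines in $\PP^6$ that are annihilated by this form make up
the \emph{$\Gtwo$-Grassmannian} $\cG\subset\Gr(2,7)$. We use the coordinates
of~\cite{JKSV}, but we write $1',2',3'$ for the indices $4,5,6$. Whenever the three letters
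$i,j,k$ appear together, they stand for $1,2,3$ in a cyclic order.
Then $\cG$ is cut out of $\Gr(2,7)$ by seven linear equations in the Pl\"ucker coordinates:
\begin{equation}\label{eq:linear}
 p_{i7}=p_{j'k'},\qquad p_{i'7}=-p_{jk},\qquad p_{11'}+p_{22'}+p_{33'}=0 .
\end{equation}
The \emph{flag variety} $\cF\subset\PP^6\times\cG$ consists of the pairs $(x,p)$ where
$x$ is a point on the line $p$. The Weyl group is $W=S_3\times\langle\sigma\rangle$, which is
dihedral of order $12$. Here $S_3$ permutes $1,2,3$ and $1',2',3'$ simultaneously, and
$\sigma$ exchanges $i$ with $i'$.

Points of $\trop(\Gr(2,7))$ are phylogenetic trees~\cite{SS}. Those that satisfy the
tropicalizations of~\eqref{eq:linear} are called \emph{$\Gtwo$-trees}, and they form the
\emph{$\Gtwo$-Dressian}. The central results of Joswig, Kuehn, Sturmfels and Vall\'ee
\cite[Theorems 3.1 and 3.3]{JKSV} describe $\trop(\cG)$ and $\trop(\cF)$ in characteristic $0$.
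Modulo lineality, these are cones over complexes with $f$-vectors
\[ (51,241,248)\qquad\text{and}\qquad(141,1352,3584,2714). \]
The theorems also give the shapes of the cells, the numbers of $W$-orbits, and the integral
homology. The proofs in~\cite{JKSV} are machine computations: a Gr\"obner fan
structure for $\cG$, and a prevariety with thousands of cones for $\cF$, which is then tested orbit by
orbit. We know of no other proof.

This note proves both theorems in full, without a computer and without using any result
of~\cite{JKSV}. The point is that the seven equations~\eqref{eq:linear} amount to a single
condition on seven points of $\PP^1$, namely that the quadruples $(1,2,3,7)$ and
$(1',2',3',7)$ have the same cross-ratio.

In Section~\ref{sec:trees} we establish this, by way of the Gelfand--MacPherson
correspondence~\cite{GM,Kap}. The tropical condition is an equality of two tropical cross-ratios
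in the sense of Mikhalkin~\cite{Mik}. Section~\ref{sec:lifting} decides which
trees with this property lift to $\cG$. Most of them do, by rescaling one subtree.
General lifting theorems were proved by Tyomkin~\cite{Tyo} for cross-ratio constraints and by
Osserman and Payne~\cite{OP} for proper intersections, but an explicit formula suffices here.
For trees with constraints of Lie type $C$, see Balla and Olarte~\cite{BO} and Makhlin~\cite{Mak}.

Sections~\ref{sec:grassmannian} and~\ref{sec:flag} contain the two main results,
Theorems~\ref{thm:grassmannian} and~\ref{thm:flag}. They hold in every characteristic other than
$2$, and they give the homotopy types as well as the homology. In Section~\ref{sec:dressian} we
recover the comparison with the Dressians and the exceptional behavior in characteristic~$2$.
All these phenomena were discovered in~\cite{JKSV}, as was the description of flags by marked trees.
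We do not treat the toric degenerations, hexagons and curves that are also studied there.

\section{Trees and Triangles}\label{sec:trees}

Let $\LL$ be an algebraically closed field with a valuation onto $\RR$. To tropicalize over $\KK$,
we take $\LL\supset\KK$ with valuation trivial on $\KK$. We rely on two standard results.
The first is the Fundamental Theorem \cite[\S3.2]{MS}: $\trop(Y)$ is the set of vectors
$-\val(y)$, where $y\in Y(\LL)$ has nonzero coordinates, and this set is a finite union of closed
polyhedra. For a hyperplane it says that some elements with prescribed valuations add up to a given
$c\in\LL$ if and only if the minimum of these valuations and $\val(c)$ is attained at least twice.

The second is the theorem of Speyer and Sturmfels~\cite{SS}, \cite[\S4.3]{MS}. We state it for seven
leaves, with $7$ as the root. It holds likewise for any number of leaves.
Let $N=\{1,2,3,1',2',3'\}$. A \emph{cluster} is a subset $S\subset N$ with $2\le|S|\le5$.
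Two clusters are \emph{compatible} if they are nested or disjoint. A \emph{tree} is a set of
pairwise compatible clusters, necessarily at most four, with lengths $\ell(S)>0$.
These are its inner edges. We put $\ell(S)=0$ for all other clusters, and we identify the tree with the vector
\[ h(m,n)\,=\sum_{S\ni m,n}\ell(S)\qquad(m,n\in N,\ m\ne n)\qquad\text{in }\RR^{15}/\one. \]
The trees form a simplicial fan, called \emph{tree space}. A \emph{configuration} is a vector
$z\in\LL^N$ with distinct entries. It has a tree, given by $h(m,n)=\val(z_m-z_n)$ modulo $\one$.
The theorem says that every tree arises from a configuration, and that the Pl\"ucker
relations tropicalize to the condition that the following vector is a tree:
\begin{equation}\label{eq:h}
 h(m,n)\,=\,d_{m7}+d_{n7}-d_{mn},\qquad\text{where } d=-\val(p).
\end{equation}
The kernel of the linear map $d\mapsto h$ consists of the \emph{star trees} $d_{mn}=s_m+s_n$, $s\in\RR^7$.

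A point of $\Gr(2,7)$ with nonzero coordinates is represented by a matrix with columns
$t_m(z_m,1)$ for $m\in N$ and last column $(-1,0)$. Here $z$ is a configuration, and
\begin{equation}\label{eq:param}
 p_{m7}=t_m,\qquad p_{mn}=t_mt_n(z_m-z_n).
\end{equation}
So the tree~\eqref{eq:h} is the tree of $z$. We call $z$ \emph{similar} if an affine map
$\zeta\mapsto\alpha\zeta+\beta$ sends the triangle $(z_1,z_2,z_3)$ to the triangle
$(z_{1'},z_{2'},z_{3'})$. Expanding the determinant with rows $(1,z_i,z_{i'})$, we see that
this is equivalent to
\begin{equation}\label{eq:det}
 \sum_{i=1}^3\,(z_j-z_k)(z_{i'}-z_i)\,=\,0 .
\end{equation}

\begin{lemma}\label{lem:similar}
A configuration comes from a point of $\cG$ if and only if it is similar.
\end{lemma}

\begin{proof}
Put $P=t_1t_2t_3$ and $P'=t_{1'}t_{2'}t_{3'}$. Multiply the first two equations
in~\eqref{eq:linear} by $t_{i'}$ and $t_i$ respectively. They become
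\begin{equation}\label{eq:six}
 t_it_{i'}=P'(z_{j'}-z_{k'}),\qquad t_it_{i'}=-P(z_j-z_k).
\end{equation}
Hence $z$ is similar, with $\alpha=-P/P'$. Conversely, let $z$ be similar with ratio $\alpha$, and put
$\Pi=\prod_i(z_j-z_k)$. Choose $t_1,t_2,t_3$ with $\alpha P\Pi=1$, and define $t_{i'}$ by the
second equation in~\eqref{eq:six}. Then $P'=-P^2\Pi=-P/\alpha$, so the first equation holds too.
Finally, $p_{11'}+p_{22'}+p_{33'}$ is $P$ times the sum in~\eqref{eq:det}, so it vanishes.
\end{proof}

A tree is \emph{liftable} if it is the tree of a similar configuration.
Now $\trop(\cG)$ lies in the linear space $E$ defined by $d_{i7}=d_{j'k'}$ and $d_{i'7}=d_{jk}$.
The star trees in $E$ form the space $\Lambda$ given by $s_i+s_{i'}=2s_7$ and $s_1+s_2+s_3=3s_7$.
Translation by $\Lambda$ preserves $\trop(\cG)$. Indeed, \eqref{eq:linear} is preserved when we scale
the columns $i,i',7$ by $\theta_0\theta_i$, $\theta_0/\theta_i$, $\theta_0$, where
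$\theta_1\theta_2\theta_3=1$. Since~\eqref{eq:h} is injective on $E/\Lambda$, we conclude:

\begin{corollary}\label{cor:reduction}
The map~\eqref{eq:h} identifies $\trop(\cG)/\Lambda$, linearly and $W$-equivariantly, with the set of
liftable trees. In particular, this set is closed.
\end{corollary}

Let $\lambda_k$ be the total length of the clusters that meet $\{1,2,3\}$ in $\{i,j\}$, and define
$\lambda'_k$ likewise with primes. In a liftable tree, $h(i',j')-h(i,j)$ does not depend on $k$.
Hence neither does $\lambda'_k-\lambda_k$. At most one $\lambda_k$ and at most one $\lambda'_k$ are
nonzero, so this common value is $0$. We call a tree \emph{balanced} if
$\lambda_k=\lambda'_k$ for $k=1,2,3$.

Twenty clusters contribute equally to both sides. We call them \emph{neutral}. They are
\[ c_{ij}=\{i,j'\},\quad u=\{1,2,3\},\quad u_j=\{1,2,3,j'\},\quad u'=\sigma u,\quad u'_j=\sigma u_j
 \qquad(1\le i,j\le3) \]
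and the three clusters $v_k=\{i,j,i',j'\}$. The nine $c_{ij}$ are the \emph{cherries}.
The six clusters that contribute to $\lambda_k$ and $\lambda'_l$ with $k\ne l$ occur in no balanced tree.
Each remaining cluster contributes only to one $\lambda_k$ or only to one $\lambda'_k$.
We call it a \emph{left} or \emph{right} cluster of \emph{index} $k$. For index $3$, these are
\[ a_0=\{1,2\},\qquad a_j=\{1,2,j'\}\ \ (j=1,2,3),\qquad a_4=\{1,2,1',2',3'\} \]
and their images $b_j=\sigma a_j$ for $0\le j\le4$.

The balanced trees of total length $1$ form a polyhedral complex $B$. We name each cell by its clusters.
An \emph{unmixed} cell is a simplex of neutral clusters. A \emph{mixed} cell has $r\ge1$ left and
$s\ge1$ right clusters, all of one index. These form its \emph{core}. The only constraint is that the
left and right lengths have equal sums. So a mixed cell is the join of
$\Delta^{r-1}\times\Delta^{s-1}$ with the simplex of its neutral clusters. Its dimension is its number
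of clusters minus~$2$.

There are $58$ compatible pairs of neutral clusters:
\begin{equation}\label{eq:pairs}
\begin{gathered}
 uu'\ (1),\qquad uu_j,\ u'u'_j\ (6),\qquad c_{ij}u_j,\ c_{ij}u'_i\ (18),\\
 \text{two disjoint cherries }(18),\qquad v_k\text{ and a cherry inside or outside it }(15).
\end{gathered}
\end{equation}
The pairs in the first row lie in no compatible neutral triple. Up to $W$, they are
$uu'$, $uu_3$, $c_{33}u_3$ and $c_{13}u_3$. They are faces of mixed cells: add $a_0b_0$ to the first
three and $a_3b_0$ to the last. Next, disjoint cherries extend to a perfect matching of $\{1,2,3\}$
with $\{1',2',3'\}$, which can be chosen compatible with $v_k$ if $v_k$ is present.
Hence every cell of $B$ is a face of a mixed cell, of one of the two \emph{cyclic triangles}
$c_{12}c_{23}c_{31}$ and $c_{21}c_{32}c_{13}$, or of one of the six tetrahedra
\[ T_k^+=c_{11}c_{22}c_{33}v_k,\qquad T_k^-=c_{ij}c_{ji}c_{kk}v_k . \]

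\section{Lifting Trees}\label{sec:lifting}

In this section $\LL$ is arbitrary, so $\val(2)$ can be any element of $[0,\infty]$.
We say that a tree lies \emph{over} a cell of $B$ if it lies in the closed cone spanned by that cell.

\begin{theorem}\label{thm:lifting}
A tree is liftable if and only if it is balanced and satisfies two conditions.
\begin{enumerate}
\item[\rm(i)] If it lies over $T_k^+$, then $\min\{\ell(c_{11}),\ell(c_{22}),\ell(c_{33})\}$ is
attained at least twice.
\item[\rm(ii)] If it lies over $T_k^-$, then
$\min\{\val(2),\ell(v_k),\ell(c_{ij}),\ell(c_{ji}),\ell(c_{kk})\}$ is attained at least twice.
\end{enumerate}
\end{theorem}

\begin{proof}
We saw that liftable trees are balanced. We go through the four kinds of cells listed above, up to
symmetry. The liftable trees form a closed set, so in each case it is enough to lift a dense subset.

\smallskip\noindent\emph{Mixed cells.}
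Let the tree contain a left cluster $S$ of index $3$, and let $z$ be any configuration with this tree.
The cluster $S$ contains $1$ and $2$ but not $3$, and it contains zero, one or three primed leaves.
Translate $z$ so that some leaf of $S$ sits at $0$, choosing a primed leaf if there is one.
Then $\val(z_m)>\val(z_n)$ for all $m\in S$ and $n\notin S$.

Now multiply all $z_m$ with $m\in S$ by some $\theta$ of valuation $0$. This does not change the tree.
Nor does it change $\kappa=(z_{1'}-z_{2'})/(z_{1'}-z_{3'})$, since the three primed points either
all stay fixed or are all scaled. The new configuration is similar if
$\theta(z_1-z_2)=\kappa(\theta z_1-z_3)$, that is, if
\[ \theta\,=\,\frac{\kappa z_3}{\kappa z_1-(z_1-z_2)} . \]
The tree is balanced, so $\val(z_1-z_2)=\val(\kappa(z_1-z_3))=\val(\kappa z_3)<\val(\kappa z_1)$.
Hence this $\theta$ does have valuation $0$, and the tree is liftable.

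\smallskip\noindent\emph{Cyclic triangles.}
Choose $\eps_1,\eps_2,\eps_3$ with the positive valuations $\ell(c_{12}),\ell(c_{23}),\ell(c_{31})$. Put
$(z_1,z_2,z_3)=(0,1,\zeta)$ and $(z_{2'},z_{3'},z_{1'})=(\eps_1,1+\eps_2,\zeta+\eps_3)$.
This is similar if
\[ \zeta^2-(1+\eps_1-\eps_3)\,\zeta+(1+\eps_2-\eps_3)\,=\,0 . \]
Let $\zeta$ be a root. Its residue is a root of $\zeta^2-\zeta+1$, so it is neither $0$ nor $1$.
Therefore $z$ has the desired tree.

\smallskip\noindent\emph{The tetrahedron $T_3^+$.}
Suppose that the tree of $z$ lies over $T_3^+$, and normalize $z_1=0$, $z_3=1$.
The $i$th term in~\eqref{eq:det} has valuation $\ell(v_3)+\ell(c_{ii})$. So (i) is necessary.
Conversely, assume~(i) with all four lengths positive. Choose $z_2$ of valuation $\ell(v_3)$, and choose three
elements with valuations $\ell(v_3)+\ell(c_{ii})$ and sum zero. Define $z_{1'},z_{2'},z_{3'}$ so that these
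are the three terms in~\eqref{eq:det}. Then $z$ is similar and has the desired tree.

\smallskip\noindent\emph{The tetrahedron $T_3^-$.}
Again normalize $z_1=0$, $z_3=1$, and put
\[ \eps_0=z_{1'},\qquad \eps_1=z_{2'}/z_2,\qquad \eps_2=1-z_{1'}/z_2,\qquad \eps_3=1-z_{3'} . \]
If the tree of $z$ lies over $T_3^-$, then these have valuations
$\ell(v_3),\ell(c_{12}),\ell(c_{21}),\ell(c_{33})$. The similarity condition
$z_{3'}-z_{1'}=(z_{2'}-z_{1'})/z_2$ reads
\begin{equation}\label{eq:two}
 \eps_0+\eps_1+\eps_2+\eps_3\,=\,2 .
\end{equation}
So (ii) is necessary. Conversely, assume (ii). By density we may suppose that all four lengths are
positive if $\val(2)>0$, and that exactly one of them is zero if $\val(2)=0$. Choose a solution
of~\eqref{eq:two} with these valuations. At most one $\eps_i$ has a nonzero residue, and this residue is
$2$, which differs from $1$. Put $z_2=\eps_0/(1-\eps_2)$ and
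\[ (z_1,z_{2'},z_2,z_{1'})=z_2\cdot(0,\,\eps_1,\,1,\,1-\eps_2),\qquad (z_3,z_{3'})=(1,\,1-\eps_3). \]
This configuration is similar. Since no $\eps_i$ has residue $1$, it has the desired tree.
\end{proof}

\begin{remark}
Equation~\eqref{eq:two} plays the role of the five-term cubics in \cite[Corollary 3.4]{JKSV}.
It is the only place where the characteristic matters.
\end{remark}

\section{The Grassmannian}\label{sec:grassmannian}

In this section and the next, $\chr(\KK)\ne2$, so that $\val(2)=0$.
We write $\tau=(1\,2)$ and $\rho=(1\,3\,2)$ for two generators of $S_3\subset W$.

\begin{theorem}\label{thm:grassmannian}
With its coarsest fan structure, and modulo lineality, $\trop(\cG)$ is the cone over a complex $X$
with $51$ vertices, $241$ edges, $245$ triangles and three quadrilaterals. Each open cell consists of
$\Gtwo$-trees of a single combinatorial type. The vertices, edges and polygons form $11$, $33$ and $31$
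orbits under $W$. The complex $X$ is homotopy equivalent to a wedge of $57$ two-spheres.
So its reduced integral homology is $\ZZ^{57}$ in degree $2$ and zero in all other degrees.
\end{theorem}

We start by listing the mixed cells of index $3$. The only compatibilities among the left clusters are the
inclusions $a_0\subset a_j\subset a_4$ for $j=1,2,3$. The left clusters compatible with a given right cluster are
\[ b_0:\ a_0,a_3,a_4,\qquad b_1,b_2:\ a_4,\qquad b_3:\ a_0,a_3,\qquad b_4:\ a_0,a_1,a_2 . \]
This yields the cores in Table~\ref{tab:mixed}. Next to each core are the neutral clusters compatible
with it, viewed as a graph with the edges~\eqref{eq:pairs}. A mixed cell consists of a core together with
nothing, a vertex, or an edge of this graph.

\begin{table}[ht]
\centering\small
\caption{The mixed cells of index $3$, up to $\langle\sigma,\tau\rangle$. The second column is the size
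of the orbit of the core. The last two count cells of dimension $0,1,2$ for one core.}
\label{tab:mixed}
\begin{tabular}{@{}lclcc@{}}
\toprule
core & size & compatible neutral clusters & cells & $\tau$-invariant\\
\midrule
$a_0b_0$ & 1 & cycle $c_{33},u_3,u,u',u'_3$ and edge $c_{33}v_3$ & $1,6,6$ & $1,6,6$\\
$a_3b_0$ & 2 & path $c_{13},u_3,c_{23}$ & $1,3,2$ & $1,1,0$\\
$a_3b_3$ & 1 & cycle $c_{13},c_{31},c_{23},c_{32}$ & $1,4,4$ & $1,0,0$\\
$a_0b_4$ & 2 & path $c_{31},u_1,u,u_2,c_{32}$ and point $v_3$ & $1,6,4$ & $1,2,0$\\
$a_1b_4$ & 4 & $c_{11},c_{21}$, each joined to $c_{32},u_1,v_3$ & $1,5,6$ & $0,0,0$\\
\midrule
$a_0a_3b_0$ & 2 & $u_3$ & $0,1,1$ & $0,1,1$\\
$a_0a_4b_0$ & 2 & $u',\ v_3$ & $0,1,2$ & $0,1,2$\\
$a_3a_4b_0$ & 2 & $c_{13},\ c_{23}$ & $0,1,2$ & $0,1,0$\\
$a_0a_3b_3$ & 2 & $c_{31},\ c_{32}$ & $0,1,2$ & $0,1,0$\\
$a_0a_1b_4$ & 4 & $c_{32},\ u_1,\ v_3$ & $0,1,3$ & $0,0,0$\\
\midrule
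$a_0a_3a_4b_0$ & 2 & none & $0,0,1$ & $0,0,1$\\
$a_0a_3b_0b_3$ & 1 & none & $0,0,1$ & $0,0,1$\\
\midrule
total & & & $10,60,75$ & $6,20,15$\\
\bottomrule
\end{tabular}
\end{table}

\begin{example}
For the tree metric in \cite[Example 2.1]{JKSV}, formula~\eqref{eq:h} gives
$\ell(a_3)=\ell(b_3)=2$ and $\ell(c_{13})=\ell(c_{31})=4$. This tree lies over one of the four
triangles in the third row of Table~\ref{tab:mixed}.
\end{example}

The next lemma will show that our fan structures are the coarsest ones.

\begin{lemma}\label{lem:convex}
For any number of leaves, every convex subset of tree space lies in one cone.
\end{lemma}

\begin{proof}
Given incompatible clusters $S,S'$, pick $m\in S\cap S'$, $n\in S\setminus S'$ and $o\in S'\setminus S$.
The linear map $h\mapsto(h(m,n),h(m,o),h(n,o))$ sends tree space into the \emph{tripod} formed by the
three coordinate rays in $\RR^3/\one$. Trees containing $S$ and trees containing $S'$ go to different open
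rays. A convex subset of the tripod lies in one ray. So the clusters occurring in a convex set are pairwise compatible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grassmannian}]
\emph{Cells.}
By Corollary~\ref{cor:reduction} and Theorem~\ref{thm:lifting}, $\trop(\cG)/\Lambda$ is the cone over the
complex $X$ that arises from $B$ by two changes. Condition (ii) deletes the interiors of the three tetrahedra
$T_k^-$. Condition (i) deletes the faces of the $T_k^+$ that contain at least two of
$c_{11},c_{22},c_{33}$. These are not faces of mixed cells, by Table~\ref{tab:mixed}.
In their place it puts the barycenter $\delta$ of $c_{11}c_{22}c_{33}$, the six edges
$\delta c_{ii}$ and $\delta v_j$, and the nine triangles $\delta c_{ii}v_j$, where $1\le i,j\le3$.

The unmixed cells that remain are the $20$ vertices, $58-3=55$ edges, the two cyclic triangles, and the $12$ facets of the
$T_k^-$. Thus the $f$-vector of $X$ is
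\[ (20,55,14)+(1,6,9)+3\cdot(10,60,75)\,=\,(51,241,248). \]
The only cells that are not simplices are the three quadrilaterals $a_0a_3b_0b_3$, one for each index.
By construction, all trees in an open cell have the same clusters.

Every convex set of liftable trees lies over one cell of $X$. Indeed, it lies over a cell of $B$, by
Lemma~\ref{lem:convex}, and this cell belongs to $X$ unless it is a face of a tetrahedron.
Over $T_k^-$, the set lies in the boundary of an orthant, hence in one facet. Over $T_k^+$, the map
$(\ell(c_{11}),\ell(c_{22}),\ell(c_{33}))$ sends it into a tripod, hence into one ray.
It follows that the lineality space is exactly $\Lambda$, and that every fan structure on $\trop(\cG)$ refines ours.

\smallskip\noindent\emph{Homology.}
We show that $X$ is simply connected. Start with the edge $uu'$ and add the other vertices one at a time,
each with the cells that it completes. If the link of the new vertex is nonempty and connected, then every
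loop can be pushed off that vertex, so simple connectivity is preserved.

Write $w_{ij}$ for the mixed vertex $a_ib_j$. Two such vertices are adjacent when their union is a core with
three clusters. We add the remaining ten orbits of vertices in the order below. Next to each representative we display
edges of its link, taken from Table~\ref{tab:mixed} and the unmixed triangles.
\[
\begin{array}{l@{\qquad}l}
w_{00} & u\lk u'\\
u_3 & u\lk w_{00}\\
c_{33} & u_3\lk w_{00}\\
w_{04} & w_{00}\lk u\lk u_1\\
w_{14} & c_{11}\lk u_1\lk w_{04}\\
v_3 & c_{33}\lk w_{00}\lk w_{04}\lk w_{14}\lk c_{11}\\
c_{21} & c_{33}\lk v_3\lk w_{14}\lk u_1\lk\rho w_{04}\lk\rho w_{14}\\
w_{30} & w_{00}\lk u_3\lk c_{13}\lk w_{40}\\
w_{33} & w_{30}\lk c_{13}\lk c_{31}\\
\delta & c_{11}\lk v_3\lk c_{33}
\end{array}
\]
In each row, the images of the path under the stabilizer of the vertex form a connected graph.
This graph contains all neighbors of the vertex from earlier orbits.
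(For $c_{21}$ the stabilizer is $\langle\sigma\tau\rangle$, and $\rho$ carries $c_{32}$ to $c_{21}$.)
Only $c_{21}$ has neighbors in its own orbit. They are $c_{12}$, $c_{32}$ and $c_{13}$, and those already present
are attached in the link to $v_3$, $w_{14}$ and $\sigma\tau w_{14}$ respectively. So all links are connected.

A finite simply connected $2$-complex is homotopy equivalent to a wedge of two-spheres, by the theorems of Hurewicz and Whitehead.
Their number is $51-241+248-1=57$.

\smallskip\noindent\emph{Orbits.}
We use Burnside's lemma. The clusters of a $g$-invariant cell form a union of $g$-orbits, each consisting of pairwise
compatible clusters. This leaves few possibilities.
\begin{itemize}
\item The element $\sigma$ fixes all $c_{ii}$ and $v_k$. The compatible pairs that it swaps are $c_{ij}c_{ji}$, $uu'$, and
$a_0b_0$, $a_3b_3$ of each index. The invariant cells are $\delta$, $uu'$, and the three rotations of
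\[\begin{gathered}
 c_{33},\ v_3,\ a_0b_0,\ a_3b_3;\qquad
 c_{12}c_{21},\ c_{ii}v_3,\ \delta c_{33},\ \delta v_3,\ a_0b_0c_{33},\ a_0b_0v_3;\\
 c_{12}c_{21}c_{33},\ c_{12}c_{21}v_3,\ \delta c_{ii}v_3,\ a_0b_0c_{33}v_3,\ a_0b_0uu',\\
 a_3b_3c_{13}c_{31},\ a_3b_3c_{23}c_{32},\ a_0a_3b_0b_3\qquad(i=1,2,3).
\end{gathered}\]
\item The element $\tau$ fixes $a_0,a_3,a_4,b_0,b_3,b_4$ and the six neutral clusters in the first row of
Table~\ref{tab:mixed}. It swaps the compatible pairs $c_{11}c_{22}$ and $c_{12}c_{21}$.
The invariant cells are the mixed cells counted in the last column, whose clusters are all fixed,
the six vertices and six edges of the graph in the first row, and
\[ \delta;\qquad c_{12}c_{21},\ \delta c_{33},\ \delta v_3;\qquad
 c_{12}c_{21}c_{33},\ c_{12}c_{21}v_3,\ \delta c_{33}v_3 . \]
\item The element $\sigma\tau$ fixes the four clusters of $T_3^-$. It swaps the compatible pairs $c_{11}c_{22}$,
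$c_{13}c_{32}$, $c_{23}c_{31}$, $uu'$, $a_0b_0$, $a_3b_3$. The invariant cells are the proper faces of $T_3^-$, the two cyclic triangles, and
\[\begin{gathered}
 \delta,\ a_0b_0,\ a_3b_3;\qquad
 c_{13}c_{32},\ c_{23}c_{31},\ uu',\ \delta c_{33},\ \delta v_3,\ a_0b_0c_{33},\ a_0b_0v_3;\\
 \delta c_{33}v_3,\ a_0b_0c_{33}v_3,\ a_0b_0uu',\ a_3b_3c_{13}c_{32},\ a_3b_3c_{23}c_{31},\ a_0a_3b_0b_3 .
\end{gathered}\]
\item The element $\rho$ fixes only the clusters $u$ and $u'$. The invariant cells are $u$, $u'$, $\delta$, $uu'$ and the two
cyclic triangles. The element $\sigma\rho$ fixes no cluster, and its invariant cells are $\delta$ and~$uu'$.
\end{itemize}
The number $f_i$ of invariant $i$-cells is recorded in Table~\ref{tab:burnside}. Its average over $W$ is $(11,33,31)$.
\end{proof}

\begin{table}[ht]
\centering\small
\caption{Invariant cells for the six conjugacy classes of $W$. The last three columns are explained in Section~\ref{sec:flag}.}
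\label{tab:burnside}
\begin{tabular}{@{}cccccc@{}}
\toprule
$g$ & class size & $f_0,f_1,f_2$ & $e_0,e_1,e_2$ & $\chi$ & invariant cells of $X_\cF$\\
\midrule
$1$ & 1 & $51,241,248$ & $83,671,978$ & 7 & $141,1352,3584,2714$\\
$\sigma$ & 1 & $13,25,30$ & $9,45,48$ & 1 & $23,92,148,78$\\
$\tau$ & 3 & $13,29,18$ & $19,75,64$ & 3 & $35,162,244,118$\\
$\sigma\tau$ & 3 & $7,13,12$ & $5,17,18$ & 1 & $13,42,60,30$\\
$\rho$ & 2 & $3,1,2$ & $2,2,0$ & 1 & $6,8,5,2$\\
$\sigma\rho$ & 2 & $1,1,0$ & $0,0,0$ & 1 & $2,2,1,0$\\
\midrule
average & & $11,33,31$ & & & $27,173,388,270$\\
\bottomrule
\end{tabular}
\end{table}

\section{The Flag Variety}\label{sec:flag}

We now view a tree as a metric space, with an infinite \emph{leg} for each of its seven leaves.
A \emph{marked tree} is a tree with a chosen point. It is the same as a tree with an eighth leaf, attached at the mark.
In~\cite{JKSV} these are called decorated trees.

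\begin{theorem}\label{thm:flag}
Modulo lineality, $\trop(\cF)$ is the set of liftable trees with an arbitrary mark. With its coarsest fan
structure, it is the cone over a complex $X_\cF$ with $f$-vector $(141,1352,3584,2714)$.
The $3$-cells are $2588$ tetrahedra, $108$ square pyramids and $18$ triangular prisms.
The cells of dimensions $0,1,2,3$ form $27,173,388,270$ orbits under $W$.
The complex $X_\cF$ is homotopy equivalent to a wedge of $342$ three-spheres.
So its reduced integral homology is $\ZZ^{342}$ in degree $3$ and zero in all other degrees.
\end{theorem}

\begin{proof}
\emph{Cells.}
Up to scaling, the points with nonzero coordinates on the line~\eqref{eq:param} are
\begin{equation}\label{eq:point}
 x_m=t_m(z_m-\zeta)\ \ (m\in N),\qquad x_7=-1,
\end{equation}
where $\zeta\in\LL$ differs from all $z_m$. Setting $p_{m8}=x_m$ amounts to adding the point $z_8=\zeta$ to the
configuration. As $\zeta$ varies, the leaf $8$ attaches at every point of the tree of $z$.
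As in Corollary~\ref{cor:reduction}, the passage to trees is linear, and it divides out exactly $\Lambda$ and the
scaling of $x$. This proves the first claim.

Intersect the cones of the tree space on eight leaves with the preimages of the cones over $X$.
The result is a fan of pointed cones, and it is the coarsest one. Indeed, a convex subset lies in a cone of
the first kind by Lemma~\ref{lem:convex}, and its projection lies over one cell of $X$ by the previous proof.
A cone of this fan is given by a cell of $X$, possibly empty, together with a node, inner edge or leg of its tree.
Marking a node preserves the dimension. Marking an inner edge or a leg raises it by one.

An element $g\in W$ fixes the root node, and it fixes one further node and one inner edge for each fixed cluster.
Let $\chi$ be the number of leaves fixed by $g$. Let $e_i$ be the number of clusters fixed by $g$, summed over the
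$g$-invariant $i$-cells of $X$. Then the number of $g$-invariant $i$-cells of $X_\cF$ is
\[ (f_i+e_i)+(\chi f_{i-1}+e_{i-1}),\qquad\text{where } f_{-1}=1,\ \ e_{-1}=f_3=e_3=0 . \]
The $e_i$ are read off from the lists in Section~\ref{sec:grassmannian}. Note that every cell containing $\delta$ has
the three clusters $c_{11},c_{22},c_{33}$. For $g=1$ we get
\[ e_0=20+2\cdot30+3,\quad e_1=2\cdot55+3\cdot180+3\cdot3+4\cdot3,\quad e_2=3\cdot14+4\cdot225+4\cdot9 . \]
The last column of Table~\ref{tab:burnside} now gives the $f$-vector and the numbers of orbits.

\smallskip\noindent\emph{Shapes.}
Let $C$ be a polygon of $X$. Marking a leg gives a pyramid over $C$. Marking an inner edge $S$ gives the polytope
$\{(\ell,s):\ell\in C,\ 0\le s\le\ell(S)\}$. For a triangle $C$, this is a tetrahedron, square pyramid or prism,
according to whether $S$ occurs at one, two or three vertices of $C$. Two vertices occur for the lone left or right
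cluster in the $3\cdot26=78$ triangles whose core has three clusters, and for $c_{ii}$ in the nine triangles
$\delta c_{ii}v_j$. Three vertices occur for the lone cluster in the six triangles whose core has four clusters.
In a quadrilateral, each cluster occurs at two adjacent vertices, and this gives a prism.
So there are $78+9+3\cdot7=108$ square pyramids and $6+3\cdot4=18$ prisms. The other $2588$ cells are tetrahedra.

\smallskip\noindent\emph{Homology.}
Let $Y\subset X_\cF$ be the subcomplex where the mark is on a node or an inner edge. For each leaf $m$, we embed
$X$ into $Y$ by marking the node where the leg of $m$ starts. The trees marked on this closed leg form a cone $C_m$
over that copy of $X$, whose apex is the marked star tree. The complex $X_\cF$ is obtained by gluing these seven
cones to $Y$ along their bases. Sliding the mark to the root node is a deformation retraction of $Y$ onto the base of
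$C_7$. Hence $Y\cup C_7$ is contractible. Collapsing it leaves a wedge of six suspensions of $X$, and $6\cdot57=342$.
\end{proof}

\begin{remark}
In~\cite{JKSV}, the point $x$ of a flag is also required to lie on the quadric
$x_1x_{1'}+x_2x_{2'}+x_3x_{3'}=x_7^2$. This is automatic. Equations~\eqref{eq:six} imply $\alpha P\Pi=1$, and
then~\eqref{eq:point} gives $\sum_i x_ix_{i'}=-\alpha P\sum_i(z_j-z_k)z_i^2=\alpha P\Pi=1$.
\end{remark}

\section{Dressians and Characteristic Two}\label{sec:dressian}

The \emph{flag Dressian} is the tropical prevariety of the equations~\eqref{eq:linear}, the quadric above, and the
Pl\"ucker relations of $\Gr(2,8)$ with $p_{m8}=x_m$. The freedom to vary $\val(2)$ in
Theorem~\ref{thm:lifting} determines both Dressians.

\begin{corollary}
Modulo lineality, the $\Gtwo$-Dressian is the cone over $X\cup T_1^-\cup T_2^-\cup T_3^-$. The flag Dressian
consists of the same trees with an arbitrary mark. In particular, $\trop(\cG)$ and $\trop(\cF)$ are strictly
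smaller than their Dressians.
\end{corollary}

\begin{proof}
A $\Gtwo$-tree $d$ lies in $E$. So \eqref{eq:h} shows that $h(j',k')-h(j,k)$ and $d_{ii'}+h(j,k)+h(i,i')$ are
independent of $i$. By the first fact, the tree is balanced. By the second, the tropicalization of
$p_{11'}+p_{22'}+p_{33'}$ gives condition (i). Hence the tree lies over $X$ or over some $T_k^-$.
A point of the flag Dressian is such a tree with an eighth leaf.

Conversely, the trees over $X$ lift in characteristic $0$. A tree over the interior of $T_k^-$ lifts over an
extension $\LL$ of $\QQ_2$, if we scale the valuation so that $\val(2)$ is the smallest of its four lengths.
In both cases every mark lifts as well, by~\eqref{eq:point}. The defining polynomials of the Dressians have
coefficients $\pm1$, so their tropicalizations are the same over all these fields.
\end{proof}

Finally, let $\chr(\KK)=2$, so that $\val(2)=\infty$. Condition (ii) now asks that the smallest of the four lengths be
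attained twice. So the boundary of each $T_k^-$ in $X$ is replaced by the six triangles that join its barycenter to
its edges. This adds $3\cdot(1,4,6-4)$ to the $f$-vector. The result is $(54,253,254)$, in agreement with
\cite[Theorem 4.1]{JKSV}.

\begin{thebibliography}{10}
\small

\bibitem{BO} G.~Balla and J.~A.~Olarte:
\emph{The tropical symplectic Grassmannian}, arXiv:2103.16512.

\bibitem{GM} I.~M.~Gelfand and R.~D.~MacPherson:
\emph{Geometry in Grassmannians and a generalization of the dilogarithm},
Adv. Math. {\bf 44} (1982) 279--312.

\bibitem{JKSV} M.~Joswig, K.~Kuehn, B.~Sturmfels and M.~Vall\'ee:
\emph{Tropical geometry of $\Gtwo$}, arXiv:2611.24456.

\bibitem{Kap} M.~Kapranov:
\emph{Chow quotients of Grassmannians I}, Adv. Soviet Math. {\bf 16} (1993) 29--110.

\bibitem{MS} D.~Maclagan and B.~Sturmfels:
\emph{Introduction to Tropical Geometry}, Graduate Studies in Mathematics {\bf 161},
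American Mathematical Society, 2015.

\bibitem{Mak} I.~Makhlin:
\emph{Tropical cluster varieties, phylogenetic trees, and generalized associahedra}, arXiv:2602.14957.

\bibitem{Mik} G.~Mikhalkin:
\emph{Moduli spaces of rational tropical curves},
Proceedings of the G\"okova Geometry-Topology Conference 2006, 39--51.

\bibitem{OP} B.~Osserman and S.~Payne:
\emph{Lifting tropical intersections}, Doc. Math. {\bf 18} (2013) 121--175.

\bibitem{SS} D.~Speyer and B.~Sturmfels:
\emph{The tropical Grassmannian}, Adv. Geom. {\bf 4} (2004) 389--411.

\bibitem{Tyo} I.~Tyomkin:
\emph{Enumeration of rational curves with cross-ratio constraints}, Adv. Math. {\bf 305} (2017) 1356--1383.

\end{thebibliography}

\end{document}
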